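\documentclass[a4paper, reqno, 11pt]{amsart}

\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}

\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\dive}{\mathop{\mathrm{div}}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Diff}{\mathrm{Diff}_0}
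\newcommand{\de}{\mathrm{d}}
\newcommand{\step}[2]{\par\medskip\noindent\underline{\em Step #1}\hspace{0.3cm}#2\par\smallskip\noindent}

\numberwithin{equation}{section}

\begin{document}

\title[Prescribed magnetic reconnection]{Magnetic reconnection with prescribed history in Magnetohydrodynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct periodic solutions of the 2D Magnetohydrodynamics equations for which the whole topological history of the magnetic lines is prescribed. Any generic finite sequence of births of islands, deaths of islands and saddle connections that ends with the simplest topology can be realized, and no other reconnection ever occurs. The solutions are structurally stable, and the viscosity, the resistivity and the initial energy are arbitrary. Both restrictions on the sequence are necessary: every solution reconnects only finitely many times after any positive time, and an open dense set of solutions ends with the simplest topology. We also find topologies which force reconnection for all initial data.
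\end{abstract}

\maketitle

\section{Introduction}
This paper deals with the incompressible Magnetohydrodynamics system
\begin{equation}\label{eq:mhd}\tag{MHD}
\begin{cases}
\partial_t u+(u\cdot \nabla)u+\nabla P=\nu\Delta u+(b\cdot \nabla)b,\\
\partial_t b+(u\cdot \nabla)b=(b\cdot \nabla)u+\eta\Delta b,\\
\dive u=\dive b=0,\\
u(0,\cdot)=u_0,\hspace{0.3cm} b(0,\cdot)=b_0,
\end{cases}
\end{equation}
on the torus $\T^2=\R^2/(2\pi\Z)^2$. The unknowns are the velocity $u$, the magnetic field $b$ and the pressure $P$, and the constants $\nu,\eta>0$ are the viscosity and the resistivity. We call a vector field \emph{admissible} if it is smooth, divergence-free and has zero average. Admissible data give rise to a unique global smooth solution \cite{ST}, and we only consider such solutions. An admissible field has the form $\nabla^\perp f=(\partial_{2}f,-\partial_{1}f)$, and $f$ is called its \emph{flux function}.

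Two fields are \emph{topologically equivalent} if a homeomorphism of the torus maps the integral lines of one onto those of the other. We write $B\simeq B'$ for the stronger property that $\Phi_*B=\mu B'$ for some diffeomorphism $\Phi$ and some smooth function $\mu$ without zeros. We call $t>0$ a \emph{reconnection time} of a solution if the topological class of $b$ is not constant on any neighborhood of $t$. By Alfv\'en's theorem there would be no such times if $\eta$ were zero.

The first rigorous examples of reconnection for \eqref{eq:mhd} are due to Caro, Ciampa and Luc\`a \cite{CCL}, who built on the work of Enciso, Luc\`a and Peralta-Salas \cite{ELP} on vortex lines. Their main theorem gives, in dimensions 2 and 3 and for all $\nu,\eta,T,M>0$, a datum $(0,b_0)$ with $\|b_0\|_{L^2}=M$ such that $b(0)$ and $b(T)$ are not topologically equivalent. In 2D their initial field is close to a high frequency Taylor field, and $b(T)$ has the topology of
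$$
V:=\nabla^\perp f_V=\Big(\sin x_2,\frac12\sin x_1\Big),\qquad f_V:=\frac12\cos x_1-\cos x_2 .
$$
The field $V$ has four zeros, the least possible number when all zeros are non-degenerate. The argument was simplified in \cite{Ci}, and extended to $\R^3$ in \cite{LP} and to compressible fluids in \cite{CDP}. Reconnection before the resistive time scale was obtained in 3D in \cite{CL}, and reconnection due to electron inertia in \cite{CH}. These results detect a change of topology by comparing two times, and they leave the intermediate events undetermined. For the 2D Navier--Stokes equations, Benaroya, Enciso and Peralta-Salas \cite{BEP} realize prescribed patterns of splitting and merging of stagnation points, up to a small deformation and, on the torus, a scaling. Their result describes the stagnation points near the given pattern, rather than the whole phase portrait.

Our aim is to prescribe the whole phase portrait along the whole evolution. A smooth path $(B_s)_{s\in[0,1]}$ of admissible fields is \emph{generic} if the zeros of $B_s$ are non-degenerate and its saddles lie on different levels of the flux, except for finitely many $s\in(0,1)$. At each exceptional value, either the levels of two saddles cross, or a saddle and a center are created or annihilated, in both cases transversally. Section \ref{Sec:Paths} contains the precise definition. Generic paths form an open dense set of paths, and each of them can be prolonged to a generic path ending at $V$. We say that $b$ \emph{follows} $(B_s)$ on an interval $I$ if there is an increasing homeomorphism $\sigma:I\to[0,1]$ such that
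$$
b(t,\cdot)\simeq B_{\sigma(t)}\qquad\mbox{for every } t\in I .
$$
This includes the instants at which the topology changes. We can now state the main result.

\begin{thm}\label{thm:main}
Let $\nu,\eta,T,M>0$ and let $(B_s)$ be any generic path with $B_1\simeq V$. There is an admissible $b_0$ with $\|b_0\|_{L^2}=M$ such that the solution of \eqref{eq:mhd} with datum $(0,b_0)$ follows $(B_s)$ on $[0,T]$ and satisfies $b(t,\cdot)\simeq B_1$ for all $t\geq T$. The same is true of every solution whose datum is sufficiently close to $(0,b_0)$ in $C^\infty$.
\end{thm}

Thus the initial topology is arbitrary among the generic ones, the prescribed reconnections take place in the prescribed order, and there are no others. Any path for which $B_0$ has more than four zeros gives back the main theorem of \cite{CCL}. As observed there, a planar solution can also be viewed as a solution on $\T^3$. Hence Theorem \ref{thm:main} holds in 3D for the paths $(B_s,0)$, apart from the assertion on stability.

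The next result allows an arbitrary initial velocity, and several paths starting at given times.

\begin{thm}\label{thm:main2}
Let $\nu,\eta,M>0$, let $u_0$ be admissible, let $0=T_0<T_1<\dots<T_{n+1}$, and let $(B^0_s),\dots,(B^n_s)$ be any generic paths. There are times $T_j'\in(T_j,T_{j+1})$ and an admissible $b_0$ with $\|b_0\|_{L^2}=M$ such that the solution with datum $(u_0,b_0)$ follows $(B^j_s)$ on $[T_j,T_j']$ for $j=0,\dots,n$. The same is true for all sufficiently close data.
\end{thm}

In particular $b(T_j)\simeq B^j_0$, so any generic topologies can be prescribed at any finite set of times. For smooth velocities this removes the hypothesis of large viscosity from \cite[Theorem 1.2]{CCL}. The reconnection times can be prescribed as well.

\begin{thm}\label{thm:main3}
Let $\nu,\eta,M>0$. Every finite subset of $(0,\infty)$ is the exact set of reconnection times of a solution with $u_0=0$ and $\|b_0\|_{L^2}=M$.
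\end{thm}

Our last theorem shows that the restrictions in these statements come from the equations. It requires no smallness of the data.

\begin{thm}\label{thm:main4}
Let $\nu,\eta>0$.
\begin{enumerate}[(i)]
\item Every solution has finitely many reconnection times in $[t_0,\infty)$, for each $t_0>0$.
\item For an open dense set of admissible data, $b(t,\cdot)\simeq V$ for all large $t$.
\item Suppose that the flux function of $b_0$ has finitely many critical points and only one local maximum, and that a closed magnetic line bounds a disc containing this maximum and a local minimum. Then, for every $u_0$ and all large $t$, the field $b(t,\cdot)$ is not topologically equivalent to $b_0$.
\end{enumerate}
\end{thm}

Theorem \ref{thm:main} and part (ii) give a characterization: \emph{a generic path is the complete history of a non-empty open set of solutions if and only if $B_1\simeq V$}. By Theorem \ref{thm:main3} and part (i), the possible sets of reconnection times in $[t_0,\infty)$ are exactly the finite sets. Part (iii) is a purely topological criterion for reconnection. It also shows that some generic topologies are not the final state of any solution. An example with six zeros is obtained from $f_V$ by creating a minimum and a saddle near the maximum.

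\begin{rem}\label{rem:open}
Theorem \ref{thm:main} prescribes the order of the events but not their individual times, whereas Theorem \ref{thm:main3} prescribes the times for one particular kind of event. We do not know whether $\sigma$ can always be prescribed in Theorem \ref{thm:main}. Theorem \ref{thm:main4} only excludes the analogous statement for arbitrary paths on an unbounded time interval. As in \cite{CCL}, our data depend on $\eta$ and their energy sits at high frequency, so we make no claim on the reconnection rate as $\eta\to0$.
\end{rem}

Let us describe the proofs. The flux function $\psi$ of $b$ solves
\begin{equation}\label{eq:ad}
\partial_t\psi+U\cdot\nabla\psi=\eta\Delta\psi
\end{equation}
with $U=u$. We first treat \eqref{eq:ad} as a linear equation and build the history starting from its end. If we add to the datum a thin ridge along a curve, the ridge collapses in a very short time and hardly affects the later evolution. That diffusion can create a maximum by eroding a thin ridge is known in image analysis \cite{LiP}; see \cite{Da} for the local theory. We control all critical points during the collapse, for ridges drawn in an arbitrary chart. This allows us to iterate the construction at smaller and smaller scales.

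The maximum principle forces maxima to decrease and minima to increase, so a general path of flux functions cannot be reproduced in this way. We show that this constraint disappears when only the magnetic lines are taken into account. The passage to \eqref{eq:mhd} is perturbative.

For Theorem \ref{thm:main4} we use a long time expansion of the kind introduced by Foias and Saut \cite{FS}. We do not need it to converge. It holds in a large domain of complex times, so that the Phragm\'en--Lindel\"of principle applies. This device comes from Ilyashenko's work on limit cycles \cite{Il}, and it was used for the Navier--Stokes equations in \cite{FHN}. For the heat equation, part (ii) is proved in \cite{VC}. Part (iii) relies on a symmetry of the eigenfunctions of $\T^2$ which can be found in \cite{Le}.

\subsection{Organization of the paper}
Section \ref{Sec:Paths} collects what we need on generic paths. Ridges are introduced in Section \ref{Sec:Ridges} and applied to the linear equation in Section \ref{Sec:Linear}. The perturbative estimates for \eqref{eq:mhd} are in Section \ref{Sec:Stab}, and Theorems \ref{thm:main}--\ref{thm:main3} are proved in Section \ref{Sec:Proofs}. Section \ref{Sec:Tame} deals with complex times. Part (i) of Theorem \ref{thm:main4} is proved in Section \ref{Sec:Finite}, and parts (ii) and (iii) in Section \ref{Sec:Final}.

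\subsection{Notations and preliminaries}
The letters $C,c$ stand for positive constants. We write $(x_1,x_2)$ for the standard coordinates and $(x,y)$ for local ones. The group of diffeomorphisms of $\T^2$ isotopic to the identity is $\Diff$. The drift $U$ in \eqref{eq:ad} is always smooth and divergence-free. We use the Banach algebra norms
$$
|f|_s:=\sum_{k\in\Z^2}(1+|k|)^s|\hat f(k)|,\qquad \|f\|_{\A_r}:=\sum_{k\in\Z^2}e^{r|k|}|\hat f(k)|,\qquad s,r\geq0 .
$$
After elimination of the pressure, $w=(u,b)$ solves $\partial_tw=Lw+\B(w,w)$, where $L=(\nu\Delta,\eta\Delta)$ and $\B$ is bilinear with
\begin{equation}\label{eq:bil}
|\widehat{\B(w,w')}(k)|\leq C|k|\sum_{l}|\hat w(l)|\,|\hat w'(k-l)| .
\end{equation}
Set $\gamma_0:=\frac12\min(\nu,\eta)$. We recall from \cite{ST} and \cite[Section 6]{CCL} that on bounded time intervals the solution depends continuously on the datum in $C^\infty$, and that for every integer $r\geq 0$
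\begin{equation}\label{eq:decay}
\|w(t)\|_{H^r}\leq Ce^{-\gamma_0t},
\end{equation}
with $C$ uniform for data in a bounded subset of $H^r$.

\section{Generic paths}\label{Sec:Paths}

A critical point of $f\in C^\infty(\T^2)$ is a \emph{cusp} if $f=c+x^3\pm y^2$ in some chart centered at it. Let $\F^0$ be the set of Morse functions which take different values at different saddles. It is dense, and open for the $C^2$ topology. Let $\F^1$ be the set of functions of one of the following two types:
\begin{enumerate}[(I)]
\item Morse functions with exactly one pair of saddles $p,q$ on the same level;
\item functions whose only degenerate critical point is a cusp, and whose values at the cusp and at the saddles are all different.
\end{enumerate}
In a $C^4$ neighborhood of $f_*\in\F^1$ we have $\F^1=\{D=0\}$ and $\F^0=\{D\neq0\}$, for the following functional $D$. In case (I), $D(f)$ is the difference of the two critical values near $p$ and $q$. In case (II), let $\tilde f(x)$ be the critical value of $f(x,\cdot)$ in the chart above. Then $D(f)$ is the value of $\tilde f'$ at the zero of $\tilde f''$. The derivative of $D$ at $f_*$ in a direction $v$ is $v(p)-v(q)$ in case (I). In case (II) it is the derivative of $v$ at the cusp along the kernel of the Hessian of $f_*$.

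The path components of $\F^0$ are called \emph{chambers}, and those of $\F^1$ \emph{walls}. Each of them is invariant under $\Diff$, under multiplication by positive constants and under addition of constants. The unordered pair of chambers on the two sides of a wall is locally constant along the wall, hence constant.

\begin{defn}
A smooth path $(f_s)$, defined on a compact interval, is generic if $f_s\in\F^0$ except at finitely many interior values of $s$, at which $f_s\in\F^1$ and $\frac{\de}{\de s}D(f_s)\neq0$. Its itinerary is the finite sequence of the chambers and walls that it visits. A path of admissible fields is generic if the path of its flux functions is.
\end{defn}

By Cerf's theory \cite{Ce}, generic paths are dense and any two elements of $\F^0$ are joined by one. By the implicit function theorem, a path which is close to a generic one in $C^1_sC^4_x$ is generic with the same itinerary, and its exceptional parameters vary continuously. In particular the itinerary is constant in a smooth family of generic paths.

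The next lemma is a smooth version of the structural stability theorem of Ma and Wang \cite{MW}. We prove it by Moser's path method.

\begin{lem}\label{lem:moser}
If $f_0,f_1$ lie in the same chamber or in the same wall, then $\nabla^\perp f_0\simeq\nabla^\perp f_1$. If they are joined by a smooth path in $\F^0$ along which all critical values are constant, then $f_0=f_1\circ\Phi$ with $\Phi\in\Diff$.
\end{lem}

\begin{proof}
Let $(f_s)$ be a smooth path in the chamber or wall, and write $\dot f_s=\partial_sf_s$. Let $P_s$ be the Lagrange polynomial such that $P_s(f_s)=\dot f_s$ at the saddles, and at the cusp if there is one. In a wall of type (I) these conditions are compatible, because $\dot f_s(p)=\dot f_s(q)$. Near each extremum, add to $P_s(f_s)$ a function of $f_s$ supported in a small disc, so as to match $\dot f_s$ at the extremum too. We obtain a smooth family $k_s$ such that $k_s=\dot f_s$ at all critical points and $\de k_s=m_s\,\de f_s$ with $m_s$ smooth.

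At a cusp, the derivative of $k_s-\dot f_s$ along the kernel of the Hessian also vanishes, since the path stays in the wall. Hence $k_s-\dot f_s$ belongs locally to the ideal generated by $\partial_1f_s$ and $\partial_2f_s$, smoothly in $s$. A partition of unity gives smooth vector fields $Y_s$ with $Y_s\cdot\nabla f_s=k_s-\dot f_s$. Their flow $\Phi_s$ satisfies
$$
\partial_s(f_s\circ\Phi_s)=k_s\circ\Phi_s,\qquad \partial_s\,\de(f_s\circ\Phi_s)=(m_s\circ\Phi_s)\,\de(f_s\circ\Phi_s).
$$
Thus $\de(f_1\circ\Phi_1)=\mu\,\de f_0$ with $\mu>0$, which is the first claim. For the second one we take $k_s=0$.
\end{proof}

Consequently, $b$ follows $(B_s)$ on an interval as soon as its flux function is a generic path on that interval with the itinerary of $(B_s)$.

\section{Building blocks: ridges and valleys}\label{Sec:Ridges}

\begin{defn}\label{def:ridge}
Let $g\in\F^0$, and suppose that $g=h(x)-y^2$ on a closed rectangle $Q=I\times[-r,r]$ of some chart. A ridge is a generic path of the form
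$$
g_\theta=g+\theta\, a(x)\,\omega(y),\qquad \theta\in[0,1].
$$
Here $a\geq0$ is smooth, supported in the interior of $I$, and positive at all critical points of $h$ in $I$. The function $\omega\in C_c^\infty(-r,r)$ equals $1$ near $0$ and satisfies $y\,\omega'(y)\leq0$. A path $(g_\theta)$ is a valley if $(-g_\theta)$ is a ridge.
\end{defn}

The critical points of a ridge in $Q$ are the points $(x,0)$ with $h'(x)+\theta a'(x)=0$. The chart is arbitrary, so the class of ridges is invariant under diffeomorphisms. Although \eqref{eq:ad} has no such invariance, it reproduces every ridge, run backwards.

\begin{prop}\label{prop:ridge}
Let $(g_\theta)$ be a ridge or a valley, and let $\psi^0$ solve \eqref{eq:ad} on $[0,T]$ with datum $g_0$. There are solutions $\rho^\e$ of \eqref{eq:ad} which tend to $0$ in $C^\infty([t_0,T]\times\T^2)$ as $\e\to0$, for every $t_0>0$, and which have the following properties if first $t_0$ and then $\e$ are chosen small enough.
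\begin{enumerate}[(a)]
\item On $[0,t_0]$ the path $\psi^0+\rho^\e$ is generic, with the itinerary of $(g_{1-\theta})$.
\item Suppose that every $g_\theta$ belongs to $\F^0$ and has exactly one critical point in $Q$. Then there are $\kappa\in(0,1)$ and $\Phi\in\Diff$ such that $\psi^0+\kappa\rho^\e$ has initial datum $g_{1/2}\circ\Phi$ and stays in $\F^0$ on $[0,t_0]$.
\end{enumerate}
\end{prop}

\begin{proof}
By linearity we may consider a ridge, and by rescaling time we may take $\eta=1$. We write $\LL=\partial_t+U\cdot\nabla-\Delta$ and $\tau=t+\e^2$.

\step{1}{Construction of $\rho^\e$.}
Take a compact arc of $\{y=0\}$ in the interior of $Q$ which contains $\supp a$ in its own interior. In a thin tube around this arc we use coordinates $(s,d)$, where $d$ is the signed Euclidean distance to the arc and $s$ is the $x$ coordinate of the nearest point. Let $G=\tau^{-1/2}e^{-d^2/4\tau}$, and define $m$ by $2\partial_dm=\Delta d-U\cdot\nabla d$ and $m|_{d=0}=0$. Since $|\nabla d|=1$, every smooth function $v(t,s,d)$ satisfies
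$$
\LL(\tau^jGv)=\tau^{j-1}G\,e^{-m}(j+d\,\partial_d)(e^mv)+\tau^jG\,\LL v .
$$
We therefore set
$$
\alpha_0=a(s)e^{-m},\qquad \alpha_j=-e^{-m}\int_0^1\xi^{j-1}(e^m\LL\alpha_{j-1})(t,s,\xi d)\,\de\xi,\qquad \alpha=\zeta(d)\sum_{j=0}^5\tau^j\alpha_j,
$$
where $\zeta$ is a cut-off with small support, equal to $1$ near $0$. The $\alpha_j$ vanish for $s\notin\supp a$, so $\alpha$ is compactly supported in the tube. The function $\LL(G\alpha)$ equals $\zeta\tau^5G\LL\alpha_5$ plus terms supported in $\{|d|\geq c\}$. Hence it is bounded in $C^8(\T^2)$, uniformly in $t$ and $\e$.

Let $z$ solve $\LL z=-\LL(G\alpha)$ with zero datum. Then $z$ is bounded in $C^8$ and $\partial_tz$ in $C^6$. We define $\rho^\e=\e(G\alpha+z)$. This solution is $O(\e)$ for $t\geq t_0/2$, and its convergence in $C^\infty$ for $t\geq t_0$ follows from parabolic regularity.

In the tube $d^2/4=\beta y^2$ with $\beta(x,y)$ smooth and positive. For $\kappa\in[0,1]$ put
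$$
R=e^{-\beta y^2/\tau}\alpha,\qquad E=\psi^0-g+\kappa\e z .
$$
Then $\|\partial_tE\|_{C^6}\leq C$ and $\|E\|_{C^6}\leq C\tau$. Moreover $\alpha-a(x)$ and its $x$ derivatives are $O(|y|+\tau)$. We shall study the functions
\begin{equation}\label{eq:phi}
\phi=g+\lambda E+\theta\big((1-\lambda)\,a\omega+\lambda R\big),\qquad \theta,\lambda\in[0,1].
\end{equation}
For $\lambda=0$ we have $\phi=g_\theta$. For $\lambda=1$ and $\theta=\kappa\e/\sqrt\tau$ we have $\phi=\psi^0+\kappa\rho^\e$.

\step{2}{The critical points of $\phi$.}
In this step $\tau$ is small, and all bounds are uniform in the other parameters. The function $g$ has no critical points on $\partial Q$, and $\phi=g+\lambda E$ outside $Q$. So the critical points of $\phi$ outside $Q$ are non-degenerate perturbations of those of $g$.

In $Q$ we have $|\partial_xR|\leq C_1(a+|a'|)+C\sqrt\tau$, with some $C_1\geq 1$. Where $a=0$ we have $a'=0$ and $h'\neq0$. By compactness there is $a_0>0$ such that $|h'|\geq C_1(a+|a'|)+a_0$ on $\{a\leq 2a_0\}$. Hence $\partial_x\phi\neq0$ wherever $a(x)\leq2a_0$.

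Now let $a(x)\geq a_0$. We have
$$
\partial_yR=e^{-\beta y^2/\tau}\Big(\alpha_y-(2\beta+y\beta_y)\,\alpha\,\frac y\tau\Big),
$$
and $(2\beta+y\beta_y)\alpha\geq c$ in a fixed strip $|y|\leq y_0$. Thus, for a large constant $C_2$, we have $y\,\partial_yR\leq0$ when $C_2\tau\leq|y|\leq y_0$. For $|y|\geq y_0$ we have $\partial_yR=O(\tau)$. Using $y\,\omega'\leq0$ and enlarging $C_2$ we get
$$
y\,\partial_y\phi\leq-2y^2+C\tau|y|<0\qquad\mbox{for }|y|\geq C_2\tau .
$$
In the remaining region we write $y=\tau Y$ with $|Y|\leq C_2$. There $\omega=1$ and $\partial_y\phi=\tau G_1+\theta\lambda G_2$, where
$$
G_1=-2Y+\lambda\tau^{-1}E_y,\qquad G_2=e^{-\beta\tau Y^2}\big(\alpha_y-(2\beta+y\beta_y)\alpha Y\big).
$$
As functions of $(x,Y)$, both $G_i$ are bounded in $C^5$ and satisfy $\partial_YG_i\leq-c$. The same is then true of their convex combination $\partial_y\phi/(\tau+\theta\lambda)$. It follows that $\phi(x,\cdot)$ has exactly one critical point $y=\tau Y(x)$, that this is a non-degenerate maximum, and that $Y$ is bounded in $C^5$. Substituting in \eqref{eq:phi} we obtain
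\begin{equation}\label{eq:crest}
\tilde\phi(x):=\phi(x,\tau Y(x))=h(x)+\theta a(x)+O(\tau)\qquad\mbox{in }C^4(\{a\geq a_0\}).
\end{equation}
The critical points of $\phi$ in $Q$ correspond to those of $\tilde\phi$, with the same values. Non-degenerate minima of $\tilde\phi$ give saddles, non-degenerate maxima give maxima, and cubic critical points give cusps. In particular:
\begin{itemize}
\item[$(*)$] if $g_\theta\in\F^0$ for all $\theta\in[0,\theta_0]$, then $\phi\in\F^0$ for all $\theta\in[0,\theta_0]$ and all $\tau$ below a fixed threshold.
\end{itemize}

\step{3}{Proof of (a).}
Take $\kappa=1$ and $\theta=\e/\sqrt\tau$, and fix $\theta_0\in(0,1)$ as in $(*)$. If $t_0$ and $\e$ are small, $\psi^0+\rho^\e$ belongs to $\F^0$ from the time at which $\theta=\theta_0$ up to $t_0$. Before that time we use $\theta\in[\theta_0,1]$ as the parameter, so that $\tau=\e^2/\theta^2$ and $\de t/\de\theta=-2\tau/\theta$. Since $\partial_y\phi=0$ at $y=\tau Y(x)$, we have
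$$
\frac{\de\tilde\phi}{\de\theta}=\Big[(1-\lambda)a+\lambda R-\frac{2\tau\lambda}{\theta}\big(\partial_tE+\theta\,\partial_tR\big)\Big]_{y=\tau Y(x)}=a+O(\e^2)\qquad\mbox{in }C^4 .
$$
Here we used that $\partial_tR=e^{-\beta\tau Y^2}(\beta Y^2\alpha+\partial_t\alpha)$ is bounded in $C^4$ along this curve. Thus $\tilde\phi\to h+\theta a$ in $C^1_\theta C^4_x$ as $\e\to0$, uniformly in $\lambda$. Likewise the critical values outside $Q$ converge in $C^1_\theta$ to those of $g$.

The genericity of the path is an open condition on these data. Hence, for small $\e$, the path $\theta\in[\theta_0,1]\mapsto\phi$ is generic for every $\lambda\in[0,1]$. Its itinerary is then the same for $\lambda=1$ as for $\lambda=0$. Since $\theta$ decreases with $t$, this proves (a).

\step{4}{Proof of (b).}
Now $(*)$ holds with $\theta_0=1$, so $\psi^0+\kappa\rho^\e$ stays in $\F^0$ on $[0,t_0]$ for every $\kappa\in[0,1]$. Consider \eqref{eq:phi} at $t=0$, where $E=0$ and $\tau=\e^2$. It equals $g$ outside $Q$, and it has one critical point in $Q$, with value $c(\theta,\lambda)$. We have $\partial_\theta c\geq a_0-C\e^2>0$, and by \eqref{eq:crest}
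$$
c(0,\lambda)=c(0,0)<c(\tfrac12,0)<c(1,\lambda).
$$
So there is a smooth function $\theta(\lambda)\in(0,1)$ with $c(\theta(\lambda),\lambda)=c(\frac12,0)$. Let $\kappa=\theta(1)$. We have joined $g_{1/2}$ to $g+\kappa\rho^\e(0)$ by a path in $\F^0$ with constant critical values, and Lemma \ref{lem:moser} concludes the proof.
\end{proof}

\section{Prescribed reconnection for the linear equation}\label{Sec:Linear}

We now show that any history can be inserted at the beginning of a given solution.

\begin{prop}\label{prop:linear}
Let $\psi^*$ be a solution of \eqref{eq:ad} which stays in one chamber on $[0,T]$, and let $\OO\subset C^\infty(\T^2)$ be an open neighborhood of $\psi^*(T)$. Let $H$ be the itinerary of a generic path ending in that chamber. Then some solution $\psi$ of \eqref{eq:ad} is generic on $[0,T]$ with itinerary $H$, and satisfies $\psi(T)\in\OO$.
\end{prop}

\begin{proof}
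Since constants solve \eqref{eq:ad}, we may assume that $\OO$ is invariant under addition of constants. Let $\GG(H)$ be the set of initial data of the solutions with the required properties. We argue by induction on the number of walls. If there are none, then $\psi^*(0)\in\GG(H)$.

Suppose that $H$ starts with the chamber $\CC$ and that $\GG(H)\neq\emptyset$. Let $\WW$ be a wall whose sides are $\CC'$ and $\CC$, and let $H'=(\CC',\WW,H)$. We must show that $\GG(H')\neq\emptyset$. Define
$$
\UU:=\{g\circ\Phi:\ g\in\GG(H),\ \Phi\in\Diff\}\subset\CC .
$$

\step{1}{Two consequences of Proposition \ref{prop:ridge}.}
Let $(g_\theta)$ be a ridge or a valley with $g_0\in\UU$. Composing with an element of $\Diff$, we may assume that $g_0\in\GG(H)$. Take $t_0$ so small that $\psi^0$ stays in $\CC$ on $[0,t_0]$. For small $\e$, the solutions given by Proposition \ref{prop:ridge} have itinerary $H$ on $[t_0,T]$ and end in $\OO$. Therefore:
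\begin{enumerate}[(A)]
\item if $(g_\theta)$ has itinerary $(\CC,\WW,\CC')$, then $\GG(H')\neq\emptyset$;
\item if $(g_\theta)$ stays in $\CC$ and has exactly one critical point in $Q$, then $g_{1/2}\in\UU$.
\end{enumerate}

\step{2}{Moving inside the chamber.}
Call a smooth path $(f_s)_{s\in[0,1]}$ in $\CC$ \emph{expanding} if the value at each local maximum is non-decreasing and the value at each local minimum is non-increasing. We claim that along such a path $f_0\in\UU$ implies $f_1\in\UU$.

Around each critical point $p$ choose a Morse chart depending smoothly on $s$, in which $f_s=c_p(s)\pm x^2\pm y^2$. Let $A_{p,s}=\omega(x)\omega(y)$, with $\omega$ as in Definition \ref{def:ridge}, be supported in small disjoint squares. By compactness there is $\delta_0>0$ such that, whenever all $|\delta_p|\leq2\delta_0$, the function $f_s+\sum_p\delta_pA_{p,s}$ lies in $\CC$ and has the same critical points as $f_s$.

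Adding $2\theta\delta_pA_{p,s}$ defines a ridge if $\delta_p>0$ and $p$ is a maximum or a saddle. It defines a valley if $\delta_p<0$ and $p$ is a minimum or a saddle. Suppose that $f_s\in\UU$, and that each $c_p$ varies by at most $\delta_0$ on $[s,s']$. Applying (B) to one critical point at a time, we see that
$$
f_\xi+\sum_p\big(c_p(s')-c_p(\xi)\big)A_{p,\xi}
$$
belongs to $\UU$ for $\xi=s$. As $\xi$ runs over $[s,s']$, this function has constant critical values and ends at $f_{s'}$. By Lemma \ref{lem:moser}, $f_{s'}\in\UU$. Finitely many such intervals cover $[0,1]$, and the claim follows.

\step{3}{A ridge across the wall.}
We construct a ridge or a valley $(f+\theta A)$ with itinerary $(\CC,\WW,\CC')$, whose rectangle $Q$ contains at most one extremum of $f$. Fix $f_*\in\WW$. Below, $Q$ is a small square centered at the origin of a chart, $\chi$ is a cut-off supported in the chart and equal to $1$ near $Q$, and $\delta>0$ is small.

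If $f_*$ is of type (I), write $f_*=c+x^2-y^2$ near one of the two saddles, and take
$$
f=f_*-\delta\chi,\qquad A=2\delta\,\omega(x)\omega(y).
$$
The difference of the two critical values along this ridge is $\delta(2\theta-1)$. The choice of the saddle decides from which side the wall is crossed.

If $f_*$ is of type (II) and $f_*=c+x^3-y^2$ near the cusp, take
$$
f=f_*\pm\delta x\chi,\qquad A=2\delta(1\mp x)\,\omega(x)\omega(y).
$$
This is a ridge with $D(f+\theta A)=\pm\delta(1-2\theta)$, and the sign decides the side. If $f_*=c+x^3+y^2$, the same construction for $-f_*$ gives a valley.

\step{4}{Reaching the ridge.}
Join some $f_0\in\UU$ to $f_1=f$ by a smooth path $(f_s)$ in $\CC$. If $Q$ contains an extremum of $f$, follow this extremum along the path and subtract its value from $f_s$, so that its value is identically zero. For every other extremum $p$, let $\chi_{p,s}$ be a radially non-increasing bump in the Morse chart, equal to $1$ near $p$. We take the supports small and disjoint, and disjoint from $Q$ when $s=1$. Put
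$$
k_s=\sum_{p\ \mathrm{maximum}}\chi_{p,s}-\sum_{p\ \mathrm{minimum}}\chi_{p,s}.
$$
For all $\Lambda\geq0$ the function $f_s+\Lambda k_s$ lies in $\CC$ and has the same critical points as $f_s$. Fix $\Lambda$ so large that, for all $s$, the maxima appearing in the sum have positive values and the minima have negative values. Then, if $K$ is large, both paths
$$
s\mapsto f_0+s\Lambda k_0,\qquad s\mapsto e^{Ks}(f_s+\Lambda k_s)
$$
are expanding. By Step 2, $e^K(f+\Lambda k_1)\in\UU$. After rescaling $y$, the path $e^K(f+\Lambda k_1+\theta A)$ is a ridge or a valley. It is generic for all $K,\Lambda\geq0$, so its itinerary is $(\CC,\WW,\CC')$. By (A) we conclude that $\GG(H')\neq\emptyset$.
\end{proof}

\section{Stability of the MHD system}\label{Sec:Stab}

\subsection{Large times}
Let $\psi$ be a zero-average solution of \eqref{eq:ad}, and let $J(s)=\int_s^\infty\|U(t)\|_{C^5}\,\de t$. The energy estimate and Poincar\'e's inequality give $\frac{\de}{\de t}\|\psi\|_{H^5}\leq(C\|U\|_{C^5}-\eta)\|\psi\|_{H^5}$. Together with Duhamel's formula, this yields for $t\geq s\geq0$
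\begin{equation}\label{eq:long}
\begin{aligned}
e^{\eta t}\|\psi(t)\|_{H^5}&\leq e^{CJ(0)}\|\psi(0)\|_{H^5},\\
e^{\eta t}\|\psi(t)-e^{\eta(t-s)\Delta}\psi(s)\|_{H^4}&\leq CJ(s)\,e^{CJ(0)}\|\psi(0)\|_{H^5}.
\end{aligned}
\end{equation}
We apply this to the flux function of a solution of \eqref{eq:mhd}, for which $J(s)\leq Ce^{-\gamma_0s}$ by \eqref{eq:decay}. Let $\Pi$ be the projection onto the modes $|k|=1$. Then
$$
\|e^{\eta t}\psi(t)-e^{\eta s}\Pi\psi(s)\|_{H^4}\leq Ce^{-\gamma_0s}+Ce^{-\eta(t-s)} .
$$
Hence the limit
\begin{equation}\label{eq:ell}
\ell(u_0,b_0):=\lim_{t\to\infty}e^{\eta t}\psi(t)
\end{equation}
exists in $H^4\subset C^2$, locally uniformly with respect to the data. It is continuous in the data, and $\ell=\Pi\ell$. After a translation and possibly an exchange of the variables, $\ell=\alpha_1\cos x_1-\alpha_2\cos x_2$ with $0\leq\alpha_1\leq\alpha_2$. Thus $\ell\in\F^0$ if and only if
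\begin{equation}\label{eq:good}
|\hat\ell(1,0)|^2\,|\hat\ell(0,1)|^2\,\big(|\hat\ell(1,0)|^2-|\hat\ell(0,1)|^2\big)\neq0,
\end{equation}
and in this case $\nabla^\perp\ell\simeq V$. If \eqref{eq:good} holds for some datum, there is a time after which the flux functions of all nearby solutions stay in the chamber of $\ell$.

\subsection{Adjusting the energy}
The next lemma raises the norm of the datum to $M$ without changing the history.

\begin{lem}\label{lem:energy}
Let $\bar w=(\bar u,\nabla^\perp\bar\psi)$ solve \eqref{eq:mhd}, with $\|\nabla\bar\psi(0)\|_{L^2}<M$. Suppose that, for $t\in[0,t_0]$, we have $\bar\psi(t)\in\F^0$ and $\partial_1\bar\psi(t)\neq0$ on a closed disc $\mathcal D$. Let $\chi\not\equiv0$ be smooth and supported in the interior of $\mathcal D$. Let $w^N=(u^N,\nabla^\perp\psi^N)$ be the solution with
$$
u^N(0)=\bar u(0),\qquad\psi^N(0)=\bar\psi(0)+m_NN^{-1}\chi\sin Nx_2,
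$$
where $m_N$ is the unique positive number for which $\|\nabla\psi^N(0)\|_{L^2}=M$. Then $w^N\to\bar w$ in $C^\infty_{\rm loc}((0,\infty)\times\T^2)$, and $\psi^N(t)\in\F^0$ for all $t\in[0,t_0]$ when $N$ is large.
\end{lem}

\begin{proof}
The sequence $m_N$ is bounded, since $\|\nabla(N^{-1}\chi\sin Nx_2)\|_{L^2}\to\|\chi\|_{L^2}/\sqrt2$. Let $\varphi=e^{\eta t\Delta}(m_NN^{-1}\chi\sin Nx_2)$ and $W=(0,\nabla^\perp\varphi)$. The rapid decay of $\hat\chi$ gives
$$
|W(t)|_s\leq C_s\big(N^se^{-\eta N^2t/4}+N^{-2}\big),\qquad |\varphi(t)|_0+|\partial_1\varphi(t)|_0\leq CN^{-1}.
$$
Write $w^N=\bar w+W+z$. Then $z(0)=0$ and
$$
\partial_tz=Lz+\B(\bar w+W,z)+\B(z,\bar w+W)+\B(z,z)+F,
$$
where $F=\B(\bar w,W)+\B(W,\bar w)+\B(W,W)$. By \eqref{eq:bil} we have $|F|_{1/2}\leq C|W|_{3/2}$. On any bounded time interval we therefore get
$$
|z(t)|_{1/2}\leq CN^{-1/2}+C\int_0^t(t-s)^{-3/4}\big(1+|z(s)|_0\big)|z(s)|_0\,\de s .
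$$
The singular Gronwall lemma and a continuity argument give $|z(t)|_{1/2}\leq CN^{-1/2}$ for large $N$. So $w^N$ is bounded in the norm $|\cdot|_0$, and converges to $\bar w$ in this norm away from $t=0$. Parabolic smoothing and interpolation give the first claim.

On $[0,t_0]\times\mathcal D$ we have $\partial_1\psi^N=\partial_1\bar\psi+O(N^{-1/2})\neq0$. It remains to prove that $v:=\psi^N-\bar\psi$ tends to $0$ in $C^2$ outside $\mathcal D$, uniformly on $[0,t_0]$. Let $\zeta$ be a cut-off equal to $1$ outside $\mathcal D$ and to $0$ near $\supp\chi$. The heat kernel is smooth off the diagonal, so $\varphi\to0$ with all derivatives near $\supp\zeta$. By the bound on $z$, it follows that $v\to0$ in $C^{1,1/2}$ there, and that $u^N\to\bar u$ in $C^{1/2}(\T^2)$. Hence
$$
(\partial_t-\eta\Delta)(\zeta v)=-\zeta\big(u^N\cdot\nabla v+(u^N-\bar u)\cdot\nabla\bar\psi\big)-\eta\big(2\nabla\zeta\cdot\nabla v+v\Delta\zeta\big)
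$$
tends to $0$ in $L^\infty_tC^{1/2}_x$. Since $\zeta v(0)=0$ and $\|e^{t\Delta}\|_{C^{1/2}\to C^2}\leq Ct^{-3/4}$, we obtain $\zeta v\to0$ in $L^\infty_tC^2_x$.
\end{proof}

\subsection{From the linear equation to MHD}

\begin{prop}\label{prop:transfer}
Let $M>0$ and let $(U,0)$ be the solution of \eqref{eq:mhd} with datum $(u_0,0)$. Let $\Psi$ be a zero-average solution of \eqref{eq:ad} with $\Psi(0)\in\F^0$. There are solutions $(u^n,\nabla^\perp\psi^n)$ of \eqref{eq:mhd}, with $u^n(0)=u_0$, $\|\nabla\psi^n(0)\|_{L^2}=M$ and $\psi^n$ of zero average, such that:
\begin{enumerate}[(a)]
\item $n\psi^n\to\Psi$ in $C^\infty_{\rm loc}((0,\infty)\times\T^2)$;
\item if $\Psi$ is generic on a compact interval $I\subset[0,\infty)$, then for large $n$ so is $\psi^n$, with the same itinerary;
\item if $u_0=0$, then $e^{\eta t}(n\psi^n(t)-\Psi(t))\to0$ in $C^2$, uniformly for $t\geq1$.
\end{enumerate}
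\end{prop}

\begin{proof}
Choose $t_0>0$ and a closed disc $\mathcal D$ such that $\Psi\in\F^0$ and $\partial_1\Psi\neq0$ on $\mathcal D$ for $t\leq t_0$. Let $(\bar u^n,\nabla^\perp\bar\psi^n)$ be the solution with $\bar u^n(0)=u_0$ and $\bar\psi^n(0)=\Psi(0)/n$. On bounded time intervals $\bar u^n\to U$ in $C^\infty$. Since $n\bar\psi^n$ solves \eqref{eq:ad} with drift $\bar u^n$ and datum $\Psi(0)$, also $n\bar\psi^n\to\Psi$ in $C^\infty$.

For large $n$ we apply Lemma \ref{lem:energy} to this solution, with $N=N(n)$ sufficiently large, and subtract the average of the flux. This gives (a) and $u^n\to U$ in $C^\infty_{\rm loc}((0,\infty)\times\T^2)$. It also gives $\psi^n\in\F^0$ on $[0,t_0]$, which together with (a) implies (b).

If $u_0=0$, then $U=0$ and the solutions tend to $0$ in $C^\infty$ at time $1$. By \eqref{eq:decay} and dominated convergence, $\int_1^\infty\|u^n\|_{C^5}\de t\to0$. Now (c) follows from (a) and from \eqref{eq:long}, applied to $n\psi^n$ with initial time $1$.
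\end{proof}

\begin{rem}\label{rem:param}
Suppose that $\Psi(0)$ ranges over a compact subset of $\F^0$, for the $C^\infty$ topology, on which the same disc $\mathcal D$ can be used. Then all the estimates above are uniform, so $N(n)$ can be chosen independently of $\Psi(0)$. The convergences are then uniform, and $\psi^n(0)$ depends continuously on $\Psi(0)$.
\end{rem}

\section{Magnetic reconnection with prescribed history}\label{Sec:Proofs}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Write $B_s=\nabla^\perp f_s$. Replacing $f_s$ by $\pm f_s\circ\Phi$, for a fixed diffeomorphism $\Phi$, does not change the class of any $B_s$. So we may assume that $\de f_1=\mu\,\de f_V$ with $\mu>0$. All functions on the segment from $f_1$ to $f_V$ are then Morse, and their saddles are $(0,0)$ and $(\pi,\pi)$. They increase strictly along the diagonal between these points, because $f_V(\xi,\xi)=-\frac12\cos\xi$. Hence $f_1$ lies in the chamber of $f_V$.

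We apply Proposition \ref{prop:linear} with $U=0$ and $\psi^*=e^{-\eta t}f_V$, taking for $\OO$ a small $H^4$ ball around $\psi^*(T)$. After subtracting the average we obtain a solution $\Psi$ of the heat equation which has the itinerary of $(f_s)$ on $[0,T]$. The quantity $\|e^{\eta t}\Psi(t)-f_V\|_{H^4}$ is non-increasing, so it is as small as we wish for all $t\geq T$.

Let $\psi^n$ be given by Proposition \ref{prop:transfer}, with $n$ large. It is generic on $[0,T]$ with the itinerary of $(f_s)$, and $ne^{\eta t}\psi^n(t)$ stays in a small $C^2$ ball around $f_V$ for $t\geq T$. By Lemma \ref{lem:moser}, this solution has the required history. Moreover its limit \eqref{eq:ell} belongs to $\F^0$. The stability follows from the observation after \eqref{eq:good} for large times, and from continuous dependence for the remaining ones.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main2}]
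Let $U$ be as in Proposition \ref{prop:transfer}, and let $S(t',t)$ be the solution operator of \eqref{eq:ad} from time $t$ to time $t'>t$. Its range is dense in $C^\infty(\T^2)$. Indeed, a distribution which annihilates the range is the datum at time $t'$ of a solution of the adjoint equation which is smooth on $[t,t')$ and vanishes at time $t$. By backward uniqueness for parabolic equations \cite{LM} this solution is zero, and so is the distribution.

By descending induction we construct times $T_j'$ and non-empty open sets $\GG_j\subset C^\infty(\T^2)$ with the following property. Any solution of \eqref{eq:ad} with $\psi(T_j)\in\GG_j$ is generic on $[T_i,T_i']$ with the itinerary of $(B^i_s)$, for all $j\leq i\leq n$. We start from $\GG_{n+1}=C^\infty(\T^2)$.

Given $\GG_{j+1}$, the set $S(T_{j+1},T_j)^{-1}\GG_{j+1}$ is open and non-empty, so it contains some $g\in\F^0$. The solution $\psi^*$ with $\psi^*(T_j)=g$ stays in one chamber on some interval $[T_j,T'']$ with $T_j<T''<T_{j+1}$. Prolong $(B^j_s)$ to a generic path ending at $\nabla^\perp g$, and apply Proposition \ref{prop:linear} on $[T_j,T'']$ with $\OO=S(T_{j+1},T'')^{-1}\GG_{j+1}$. The resulting solution has the itinerary of $(B^j_s)$ on an initial subinterval $[T_j,T_j']$. We let $\GG_j$ be a small neighborhood of its value at $T_j$.

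Finally we apply Proposition \ref{prop:transfer} to a solution with datum in $\GG_0$, minus its average, and we use Lemma \ref{lem:moser}. The stability follows from continuous dependence.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main3}]
Let the given times be $\mathbf t=(t_1,\dots,t_m)$. Let $\mathbf s$ vary in a closed ball of $\R^m$ centered at $\mathbf t$, so small that the $s_i$ are positive and distinct. A non-trivial real combination of $j$ real exponentials has at most $j-1$ real zeros, counted with multiplicity. Hence there are unique $c_1,\dots,c_m$, continuous in $\mathbf s$, such that
$$
p(t)=\sum_{j=0}^mc_je^{-\eta(2j+1)^2t},\qquad c_0=1,
$$
vanishes at $s_1,\dots,s_m$. These zeros are simple and there are no others. Consider the solution of the heat equation
$$
\Psi=e^{-\eta t}f_*+\kappa\sum_{j=0}^mc_je^{-\eta(2j+1)^2t}\cos(2j+1)x_1,\qquad f_*=\cos x_1-\cos x_2\in\F^1 .
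$$
For small $\kappa>0$, the function $e^{\eta t}\Psi$ is $C^4$ close to $f_*$ for all $t\geq0$ and all $\mathbf s$. Its saddles are $(0,0)$ and $(\pi,\pi)$, where $\Psi=\pm\kappa p(t)$. So $\Psi$ crosses the wall of $f_*$ transversally at the times $s_i$, and belongs to $\F^0$ at all other times. Moreover $e^{\eta t}\Psi\to f_*+\kappa\cos x_1\in\F^0$ as $t\to\infty$.

By Proposition \ref{prop:transfer} and Remark \ref{rem:param}, for large $n$ the solution $\psi^n$ has the same itinerary on $[0,\infty)$. Its crossing times $\mathbf s'(\mathbf s)$ are continuous in $\mathbf s$ and uniformly close to $\mathbf s$. Brouwer's theorem, applied to $\mathbf s\mapsto\mathbf t+\mathbf s-\mathbf s'(\mathbf s)$, gives a value of $\mathbf s$ with $\mathbf s'(\mathbf s)=\mathbf t$. At the times $t_i$ we then have $b\simeq\nabla^\perp f_*$, which has lines joining two different zeros. At all other times $b\simeq\nabla^\perp(f_*\pm\kappa\cos x_1)\simeq V$, which has none.
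\end{proof}

\section{Analyticity and long time expansion}\label{Sec:Tame}

\subsection{Tame functions}
For $K\geq1$ let $\Omega_K=\{t\in\mathbb C:\re t>K,\ |\im t|<(\re t-K)^2\}$. In this domain $|t|=O((\re t)^2)$, so powers of $t$ are negligible with respect to exponentials. We identify two functions if they agree for large real $t$.

\begin{defn}
A function $F$ of large real $t$, with values in a complex Banach space, is tame if it extends holomorphically to some $\Omega_K$ and there is an integer $n\geq1$ such that, for every $\mu\in\R$,
$$
F(t)=\sum_jP_j(t)e^{-\mu_jt}+O(e^{-\mu\re t})\qquad\mbox{as }t\to\infty\mbox{ in }\Omega_K .
$$
The sum is finite, the $\mu_j$ are real, and each $P_j$ is a Laurent series in $t^{-1/n}$, convergent for large $|t|$, with finitely many positive powers of $t$.
\end{defn}

Sums and products of tame functions are tame, and so are the real and imaginary parts of a scalar tame function of real $t$.

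\begin{lem}\label{lem:tame}
\begin{enumerate}[(a)]
\item If $F\neq0$ is tame, then $F=t^qe^{-\gamma t}(F_0+o(1))$ in $\Omega_K$, with $F_0\neq0$, $q\in\mathbb Q$ and $\gamma\in\R$. In particular $F(t)\neq0$ for all large $t$.
\item If $F$ is tame, $F(t)\to F_0$, and $G$ is holomorphic near $F_0$, then $G\circ F$ is tame.
\item A monic polynomial with scalar tame coefficients is a product of linear factors with tame coefficients.
\end{enumerate}
\end{lem}

\begin{proof}
(a) If there is no leading term, then $F=O(e^{-\mu\re t})$ for all $\mu$. Increase $K$ so that $F$ is bounded. The map $t(\zeta)=K+1+\zeta+2\sqrt{1+\zeta}$ sends $\{\re\zeta\geq0\}$ into $\Omega_K$. Indeed, with $\rho=|1+\zeta|^{1/2}$ we have $\re t-K\geq1+\sqrt2\rho$ and $|\im t|\leq\rho^2+2\rho$. Since $\re t\geq\re\zeta$, the function $e^{\mu\zeta}F(t(\zeta))$ is bounded on the half-plane. By the Phragm\'en--Lindel\"of principle its norm is at most $\sup\|F\|$. Letting $\mu\to\infty$ we get $F=0$.

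(b) We have $F=P_0+R$, where $P_0$ is a convergent power series in $t^{-1/n}$ and $R$ is tame and exponentially small. It suffices to apply Taylor's formula to $G$ at $P_0(t)$, noting that each $D^jG(P_0(t))$ is a convergent power series in $t^{-1/n}$.

(c) After a translation the polynomial is $z^m+a_2z^{m-2}+\dots+a_m$, and we may assume that some $a_j\neq0$. For each such $j$ take the $j$-th root of the leading monomial $t^qe^{-\gamma t}$ of $a_j$, and rescale $z$ by the largest of these roots. The coefficients now converge, and not all of them to zero. The roots of the limit polynomial have sum zero and do not all vanish. Hence it is a product of two coprime monic factors of positive degree. The corresponding factors of nearby polynomials depend holomorphically on the coefficients. We conclude by (b) and induction on $m$.
\end{proof}

\subsection{Solutions are tame}
The first part of the next lemma is a variant of the Gevrey regularity theorem of Foias and Temam \cite{FT}.

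\begin{lem}\label{lem:analytic}
Let $w$ be a solution of \eqref{eq:mhd}. Near each $t_*>0$ it is holomorphic in $t$ with values in some $\A_r$, $r>0$. Moreover $w$ is tame with values in $\A_1$.
\end{lem}

\begin{proof}
We use Duhamel's formula
\begin{equation}\label{eq:duhamel}
w(t)=e^{(t-t_0)L}w(t_0)+\int_{t_0}^te^{(t-t')L}\B(w,w)(t')\,\de t'
\end{equation}
for complex $t$, among zero-average fields whose Fourier coefficients are holomorphic in $t$. We write $s=\re t-t_0$ and $s'=\re t'-t_0$. By uniqueness, the fixed points found below agree with $w$ for real $t$.

\step{1}{Short times.}
On the triangle $|\im t|<s<\tau$ we integrate along segments and use the norm $\sup\|w(t)\|_{\A_{\sqrt s}}$. We have
$$
e^{\sqrt s|k|-2\gamma_0s|k|^2}\leq C,\qquad |k|\,e^{(\sqrt s-\sqrt{s'})|k|-2\gamma_0(s-s')|k|^2}\leq C(s-s')^{-1/2}.
$$
By \eqref{eq:bil}, the right hand side of \eqref{eq:duhamel} is a contraction on a ball of radius $C|w(t_0)|_0$, provided that $\sqrt\tau\,|w(t_0)|_0\leq c$. By \eqref{eq:decay} this proves the first claim. For large $t_0$ we can take $\tau=2$, so that $\|w(K)\|_{\A_1}\leq C|w(K-1)|_0\to0$ as $K\to\infty$.

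\step{2}{Extension to $\Omega_K$.}
Take $t_0=K$. Each point of $\Omega_K$ lies on a parabola $s\mapsto K+s+i\xi s^2$ with $|\xi|<1$, and we integrate along it. For $k\neq0$ we have $|k|e^{-2\gamma_0s|k|^2}\leq Cs^{-1/2}e^{-\gamma_0s}$. Also, for fixed $\mu'>\mu$,
\begin{equation}\label{eq:conv}
\int_0^s(s-s')^{-1/2}e^{-\mu(s-s')}e^{-\mu's'}(1+2s')\,\de s'\leq Ce^{-\mu s}.
\end{equation}
Taking $\mu=\gamma_0$ and $\mu'=2\gamma_0$, we see that \eqref{eq:duhamel} is a contraction on a small ball for the norm $\sup_{\Omega_K}e^{\gamma_0s}\|w\|_{\A_1}$ when $\|w(K)\|_{\A_1}$ is small. We fix such a $K$.

\step{3}{The expansion.}
Call \emph{elementary} a finite sum of terms $t^je^{-\gamma t}e^{ik\cdot x}v$, with $j\geq0$ an integer, $\gamma\geq2\gamma_0$, $k\neq0$ and $v$ a constant vector. Suppose that $w=S+O(e^{-\mu\re t})$ in $\A_1$ on $\Omega_K$, with $S$ elementary. This holds for $S=0$ and $\mu=\gamma_0$. It suffices to show that, after changing $S$, we can replace $\mu$ by $\mu+\gamma_0/2$.

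Solving mode by mode, we find an elementary $S'$ with $\partial_tS'=LS'+\B(S,S)$. Then $R=w-S'$ solves $\partial_tR=LR+F$, where $F=\B(w,w)-\B(S,S)$ satisfies
$$
\sum_{k\neq0}e^{|k|}|k|^{-1}|\hat F(k)|=O(e^{-(\mu+\gamma_0)\re t}).
$$
Each scalar Fourier coefficient of $R$ solves $\hat R'=-\gamma\hat R+\hat F$, with $\gamma=\nu|k|^2$ or $\gamma=\eta|k|^2$.

Finitely many coefficients have $\gamma<\mu+\gamma_0$. For these, integrating $(e^{\gamma t}\hat R)'=e^{\gamma t}\hat F$ along horizontal half-lines gives $\hat R=c_0e^{-\gamma t}+O(e^{-(\mu+\gamma_0)\re t})$. Integration along vertical segments shows that the constant $c_0$ does not depend on the half-line. We add these terms $c_0e^{-\gamma t}e^{ik\cdot x}$ to $S'$.

For the other coefficients we have $|k|e^{-\gamma s}\leq Cs^{-1/2}e^{-(\mu+\gamma_0/2)s}$. Duhamel's formula along the parabolas and \eqref{eq:conv} bound their total contribution in $\A_1$ by $Ce^{-(\mu+\gamma_0/2)\re t}$. This completes the induction.
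\end{proof}

\section{Finiteness of the number of reconnections}\label{Sec:Finite}

A \emph{tame arc} is a curve $p(t)\in\T^2$, defined for large $t$, whose coordinates are real, tame and bounded. By Lemma \ref{lem:tame}(a) it converges. If $F$ is tame and bounded with values in $\A_r$, $r>0$, then all the functions $\partial^\alpha F(t,p(t))$ are tame by Lemma \ref{lem:tame}(b).

\begin{lem}\label{lem:zeros}
Let $F_1,\dots,F_m$ be real tame functions with values in $\A_r$, $r>0$, not all zero. Let $Z$ be their common zero set in space-time, and $Z_t$ its section at time $t$. There are finitely many tame arcs such that, for large $t$:
\begin{enumerate}[(a)]
\item near each of its points which is not on one of the arcs, $Z$ is an analytic surface $y=Y(t,x)$ in suitable orthonormal coordinates;
\item every connected component of $Z_t$ contains the position of one of the arcs at time $t$.
\end{enumerate}
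\end{lem}

\begin{proof}
We may assume that $F_1\neq0$ and, dividing by its leading monomial, that $F_1(t)\to E\neq0$. Fix a point of $\T^2$ and orthonormal coordinates centered at it, such that $E(0,y)\not\equiv0$. Choose small $\rho_1,\rho_2$ with $E\neq0$ for complex $|x|\leq\rho_1$, $|y|=\rho_2$. Let $\mathcal R$ be the ring of the tame functions with values in the bounded holomorphic functions on $\{|x|<\rho_1\}$ which are real for real $t,x$. It is an integral domain by Lemma \ref{lem:tame}(a).

Let $P_1$ be the Weierstrass polynomial of $F_1$ with respect to $y$, and for $j\geq2$ let $P_j$ be the remainder of the division of $F_j$ by $P_1$. Their coefficients are given by Cauchy integrals over $|y|=\rho_2$, which are holomorphic in $F_1$ and linear in $F_j$. So $P_j\in\mathcal R[y]$ by Lemma \ref{lem:tame}(b). In the bidisc the $F_j$ and the $P_j$ have the same common zeros, and all roots of $P_1$ satisfy $|y|<\rho_2$.

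Let $P$ be the monic square-free part of the greatest common divisor of the $P_j$, over the field of fractions of $\mathcal R$. Then $P$ divides each $P_j$, a power of $P$ is a combination of the $P_j$, and $1$ is a combination of $P$ and $\partial_yP$. Let $R\in\mathcal R\setminus\{0\}$ be a common denominator for all the polynomials in these identities. Wherever $R(t,x)\neq0$, the common roots of the $P_j$ are the roots of $P$, and these are simple.

Divide $R$ by its leading monomial, and choose $\rho\in(0,\rho_1)$ so that its limit has no zeros on $|x|=\rho$. The zeros of $R(t,\cdot)$ in $|x|\leq\rho$ are the roots of a monic polynomial whose coefficients are again Cauchy integrals. By Lemma \ref{lem:tame} these zeros are tame, and each of them is either real for all large $t$ or non-real for all large $t$. Let $\xi_i(t)$ be the real ones, together with the constants $\pm\rho$. In the same way the real roots $y$ of $P_1(t,\xi_i(t),y)$ are tame. This defines finitely many tame arcs.

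Let $Q=[-\rho,\rho]\times[-\rho_2,\rho_2]$. A point of $Z_t\cap Q$ which is not on these arcs is interior to $Q$ and has $R(t,x)\neq0$. There (a) holds by the implicit function theorem. If a component of $Z_t$ meets $Q$, take a point of the intersection at which $x$ is maximal. By the description just obtained, this point is on one of the arcs. We conclude by covering $\T^2$ with finitely many such rectangles.
\end{proof}

\begin{prop}\label{prop:finite}
Let $\psi$ be real, tame and bounded with values in $\A_r$, $r>0$. Suppose that
\begin{equation}\label{eq:gen}
\partial_t\psi+v\cdot\nabla\psi=\lambda(t)\Delta\psi,
\end{equation}
where $v$ and $\lambda$ are smooth and $\lambda$ has no zeros. Then the fields $\nabla^\perp\psi(t)$ are topologically equivalent to each other for all large $t$.
\end{prop}

\begin{proof}
We may assume that $\nabla\psi\neq0$. Note that $\psi$ is jointly analytic in time and space. Let $Z=\{\nabla\psi=0\}$.

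\step{1}{Local models.}
We claim that for large $t$, near each point of $Z$, there are local coordinates depending analytically on $t$ in which $\psi=c(t)+\phi$, where $\phi$ is one of
\begin{equation}\label{eq:models}
\pm y^2,\qquad \pm x^j\pm y^2\quad(j\geq2),\qquad \phi_k(t,z)+O(|z|^{k+1})\quad(k\geq3).
\end{equation}
Here $z=(x,y)$, and $\phi_k(t,\cdot)$ is a non-zero harmonic polynomial, homogeneous of degree $k$.

Apply Lemma \ref{lem:zeros} to $\nabla\psi$ and to $(\nabla\psi,\nabla^2\psi)$. For the second family there are no surfaces. Indeed, near such a surface $\nabla\psi=(y-Y)^m\beta$, with $m\geq2$ and $\beta$ not identically zero on the surface. In the gradient of \eqref{eq:gen} the left hand side is $O(|y-Y|^{m-1})$, while the right hand side is
$$
\lambda\, m(m-1)(1+Y_x^2)(y-Y)^{m-2}\beta+O(|y-Y|^{m-1}),
$$
a contradiction. Hence, away from finitely many tame arcs, $Z$ is a surface on which $\nabla^2\psi\neq0$. There $\psi-c(t)$ is $(y-Y)^2$ times a non-vanishing function, which gives the first model.

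Let $p(t)$ be one of the arcs. The Taylor coefficients of $\psi(t)$ at $p(t)$ are tame, and analytic on a common half-line. By Lemma \ref{lem:tame}(a), each of them is either identically zero or non-zero for all large $t$. So we may assume that the arc lies in $Z$. Then, with $z$ the displacement from $p(t)$,
$$
\psi=c(t)+\phi_k(t,z)+O(|z|^{k+1}),
$$
where $k\geq2$ is fixed and the homogeneous polynomial $\phi_k(t,\cdot)$ is non-zero for all large $t$. The left hand side of \eqref{eq:gen} is $c'(t)+O(|z|^{k-1})$. If $k\geq3$, comparing the terms of degree $k-2$ gives $\Delta\phi_k=0$, and we have the third model.

If $k=2$, after a fixed rotation $\psi_{yy}(t,p(t))\neq0$ for large $t$. The Morse lemma with parameters gives $\psi=c(t)+h(t,x)\pm y^2$. The Taylor coefficients of $h$ in $x$ are polynomials in those of $\psi$ and in $1/\psi_{yy}(t,p(t))$, so they are tame. Either $h\equiv0$, or $h$ vanishes to a fixed order $j$ for all large $t$. This gives the first or the second model.

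\step{2}{Critical values.}
By Step 1, $Z$ is a closed submanifold for large $t$, and the components of $Z_t$ are points or circles. The function $\psi(t)$ is constant on each of them. By Lemma \ref{lem:zeros}(b), the critical values of $\psi(t)$ are given by finitely many distinct tame functions $c_1(t),\dots,c_l(t)$. By Lemma \ref{lem:tame}(a) they never meet for large $t$. In particular each function $c(t)$ in Step 1 coincides locally with one of them. Let $P_t$ be the Lagrange polynomial with $P_t(c_i(t))=c_i'(t)$ for all $i$. It is smooth in $t$.

\step{3}{Construction of the equivalence.}
We look for a locally Lipschitz vector field $\partial_t+X\cdot\nabla$, tangent to $Z$, such that
\begin{equation}\label{eq:triv}
(\partial_t+X\cdot\nabla)\psi=P_t(\psi).
\end{equation}
By a partition of unity it suffices to find it locally, and this is immediate outside $Z$. In the coordinates of Step 1, equation \eqref{eq:triv} reads
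$$
X\cdot\nabla\phi=P_t(c+\phi)-P_t(c)-\partial_t\phi=m\phi-\partial_t\phi,
$$
with $m$ smooth. For the first two models $\partial_t\phi=0$, and we take $X=m\,(0,y/2)$ and $X=m\,(x/j,y/2)$ respectively. For the third one we take $X=(m\phi-\partial_t\phi)\nabla\phi/|\nabla\phi|^2$. This field is Lipschitz and vanishes at $z=0$, because $m\phi-\partial_t\phi$ is smooth and $O(|z|^k)$, while $|\nabla\phi|$ is comparable to $|z|^{k-1}$. In all cases $X=0$ on $Z$ in these coordinates, which gives the tangency.

The flow of the resulting field between two large times is a homeomorphism of $\T^2$ which maps zeros onto zeros. Along its trajectories $\psi$ solves the scalar equation $\dot\psi=P_t(\psi)$, so it maps level sets onto level sets. The non-constant magnetic lines are the components of the level sets with the zeros removed. Hence the flow is a topological equivalence.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main4}(i)]
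By Lemma \ref{lem:analytic} and Proposition \ref{prop:finite}, the set of reconnection times is bounded. Let $t_*>0$. By Lemmas \ref{lem:analytic} and \ref{lem:tame}(b), the functions $s\mapsto\psi(t_*\pm e^{-s})$ are tame, and they solve equations of the form \eqref{eq:gen}. So there are no reconnection times in a punctured neighborhood of $t_*$. The claim follows by compactness.
\end{proof}

\begin{rem}
There is no such result on $\T^3$. Consider the solution $u=0$, $b=(e^{-\eta t}\sin x_3,e^{-4\eta t}\sin2x_3,0)$. The homology classes of its closed lines are the primitive vectors $(p,q,0)$ with $|q|<2e^{-3\eta t}|p|$, and this set determines $t$. A topological equivalence acts on these classes through the countable group $GL_3(\Z)$. Hence $b(t)$ is equivalent to $b(s)$ for at most countably many $s$, and every time is a reconnection time.
\end{rem}

\section{The final topology}\label{Sec:Final}

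\begin{proof}[Proof of Theorem \ref{thm:main4}(ii)]
By Section \ref{Sec:Stab}, the data satisfying \eqref{eq:good} form an open set, and for them $b(t)\simeq V$ for large $t$. It remains to prove the density. Given any datum $w_0$, consider the data $(1-\xi)w_0+\xi(0,V)$ with $\xi\in[0,1]$.

The two contraction arguments in the proof of Lemma \ref{lem:analytic} apply to complex data, and their fixed points depend holomorphically on the data. We use the first one finitely many times, up to a large time $K$, and then the second one. This shows that the solution extends holomorphically to $\xi$ in a fixed connected complex neighborhood of $[0,1]$, with $\|w(t)\|_{\A_1}\leq Ce^{-\gamma_0t}$ uniformly for $t\geq K$. For these complex solutions and large $t$,
$$
\frac12\frac{\de}{\de t}\|\psi\|_{L^2}^2\leq-\big(\eta-\|u\|_{L^\infty}\big)\|\nabla\psi\|_{L^2}^2\leq-\big(\eta-\|u\|_{L^\infty}\big)\|\psi\|_{L^2}^2 .
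$$
So $e^{\eta t}\psi(t)$ is uniformly bounded in $L^2$. By Vitali's theorem, the limit \eqref{eq:ell} is real-analytic in $\xi\in[0,1]$. For $\xi=1$ the solution is $(0,e^{-\eta t}V)$, since $(V\cdot\nabla)V$ is a gradient, and \eqref{eq:good} holds. Therefore \eqref{eq:good} holds for all but finitely many $\xi\in[0,1]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main4}(iii)]
Suppose that $b(t_n)$ is topologically equivalent to $b_0$ along a sequence $t_n\to\infty$.

\step{1}{Passage to an eigenfunction.}
An isolated zero is an extremum of the flux if and only if it is surrounded by arbitrarily small closed lines. The sense of rotation of these lines distinguishes maxima from minima. The complement of the zeros is connected, so an equivalence either preserves the direction of all lines or reverses it. Hence one of $\pm\psi(t_n)$ satisfies the hypothesis made on the flux function of $b_0$.

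By Lemmas \ref{lem:analytic} and \ref{lem:tame}(a), $\psi=t^qe^{-\gamma t}(E+o(1))$ in $\A_1$, where $E\neq0$ has zero average. Cauchy's estimates give $\partial_t\psi=t^qe^{-\gamma t}(-\gamma E+o(1))$ for real $t$. Since $u\to0$, equation \eqref{eq:ad} yields $-\eta\Delta E=\gamma E$, with $\gamma>0$.

After rescaling, passing to a subsequence and possibly changing sign, we obtain functions $\phi_n\to E$ in $C^2$ with the following properties. Each $\phi_n$ has exactly one local maximum. An open disc $D_n$ contains this maximum and a local minimum. Finally $\phi_n=c_n$ on $\partial D_n$, and $c_n\to c_*$.

\step{2}{The nodal set of $E$.}
There is $v\in\R^2$ such that $E(x+v)=-E(x)$, see \cite{Le}. We recall the reason. Write the eigenvalue as $2^jm$ with $m$ odd, and identify $\Z^2$ with the Gaussian integers. Every frequency of $E$ has the form $Ak'$, where $A$ is the matrix of multiplication by $(1+i)^j$ and $k_1'+k_2'$ is odd. It suffices to solve $A^Tv=(\pi,\pi)$.

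Each component of $\{E>0\}$ contains a local maximum of $\phi_n$ for large $n$. So $\{E>0\}$ is connected, and by the symmetry so is $\{E<0\}$. At a zero $p$ of $E$ of order $k_p$ the leading Taylor term is harmonic, so $2k_p$ nodal arcs leave $p$ and the sign of $E$ alternates between them. The additivity of the Euler characteristic gives
$$
\sum_{p:\,k_p\geq2}(k_p-1)=\chi(\{E>0\})+\chi(\{E<0\})\leq2 .
$$
Since $p+v\neq p$ and $k_{p+v}=k_p$, every critical point of $E$ on the nodal set has $k_p=2$. It is therefore a non-degenerate saddle.

At a limit point of local maxima of the $\phi_n$ we have $\nabla E=0$ and $\nabla^2E\leq0$. The eigenvalue equation gives $E\geq0$ there, and $E=0$ is excluded by what we have just proved. The same argument applies to minima. Hence there are compact connected sets $K_\pm\subset\{\pm E>0\}$ such that, for large $n$, $K_+$ contains the local maximum of $\phi_n$ and $K_-$ contains all its local minima. In particular both sets meet $D_n$.

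\step{3}{Conclusion.}
If $c_*=0$, then $\partial D_n$ misses $K_+\cup K_-$ for large $n$, so $K_+\cup K_-\subset D_n$. But $\phi_n$ is constant on the boundary of $\T^2\setminus\overline{D_n}$, so it has a local extremum in this set. This is a contradiction.

If $c_*>0$, the set $\{E\leq0\}$ misses $\partial D_n$ for large $n$. It meets $D_n$, and it is connected because it is the closure of $\{E<0\}$. So it is contained in $D_n$. Similarly $\{E\geq0\}\subset D_n$ if $c_*<0$. In both cases the two open discs $D_n$ and $D_n+v$ cover $\T^2$. This is impossible, since it would force all cup products of classes in $H^1(\T^2)$ to vanish.
\end{proof}

\end{document}
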